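\documentclass{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\la}{\lambda}
\newcommand{\Sg}{\Sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptl}{\partial}
\newcommand{\mnh}{|N_h|}
\newcommand{\escpr}[1]{\langle #1\rangle}
\newcommand{\cla}{\mathcal{C}_\lambda(\Gamma)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

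\begin{document}

\title[Stable surfaces in the sub-Riemannian hyperbolic $3$-space]{The classification of complete stable surfaces in the sub-Riemannian hyperbolic $3$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A surface of constant mean curvature $H$ in a sub-Riemannian $3$-space form of Webster curvature $\kappa$ is stable if it is a second order minimum of the area for fixed volume. We prove that a complete $C^1$ surface without singular points is stable if and only if its unit normal satisfies $\escpr{N,T}^2+(H^2+\kappa)\mnh^2\leq 0$, and that it is then strongly stable. In the hyperbolic model $\mm(-1)$ we parameterize all these surfaces, and we show that the minimal ones are properly embedded and area-minimizing. We also decide which complete $C^2$ surfaces with singular curves are stable, and which ones minimize area. This yields the full list of complete stable $C^2$ surfaces in $\mm(-1)$. In contrast with the Heisenberg group, some stable minimal surfaces do not minimize area.
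\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a sub-Riemannian $3$-space form, with Reeb vector field $T$ and Webster curvature $\kappa$. A critical point $\Sg$ of the area $A$ for fixed volume $V$ has constant mean curvature $H$. It is \emph{stable} when the second variation of $A+2HV$ is non-negative for the deformations that preserve volume, and \emph{strongly stable} when this happens for all deformations. The simply connected models are the Heisenberg group $\mm(0)$, the sphere $\mm(1)$, and the hyperbolic space $\mm(-1)$, which is the universal cover of $\mathrm{SL}(2,\rr)$.

The first two models are well understood. The Bernstein problem in $\mm(0)$ was solved for $C^2$ surfaces in \cite{bscv,dgnp,dgnp2,hrr}, for $C^1$ surfaces with empty singular set by Galli and Ritor\'e \cite{gr1}, and for Lipschitz intrinsic graphs in \cite{ns}. Building on \cite{rosales,hr2}, Hurtado and Rosales \cite{hr4} listed the complete, embedded, stable $C^2$ surfaces of $\mm(0)$ and $\mm(1)$.

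In $\mm(-1)$ we are only aware of partial results. Rosales \cite{rosales} showed that a complete stable $C^2$ surface with empty singular set has $H^2\leq 1$, with equality only for vertical horocylinders. For $\la^2<1$, Hurtado and Rosales \cite[Thm.~4.1]{hr3} studied the surfaces $\Sg_{\la,\sigma}$ swept out by geodesics of curvature $\la$ that leave the vertical axis at height $\eps$ with angle $\theta(\eps)$. They proved strong stability when $\theta\in C^3$ and $0\leq\theta'\leq 1-\la^2$. As for surfaces with singular points, the Pansu spheres and the planes $\mathcal{P}_\la(p)$ are stable \cite{hr2,hr3}. The surfaces $\cla$ with singular curves are stable for variations supported in the regular set \cite{hr3}, while the instability criterion of \cite{hr4} concerns embedded surfaces with $\la^2+\kappa\geq 1$. Our purpose is to replace these results with necessary and sufficient conditions.

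In Section~\ref{sec:criterion} we consider a complete immersed $C^1$ surface with empty singular set in any space form. Theorem~\ref{th:main} states that stability and strong stability are both equivalent to the pointwise inequality
\begin{equation}\label{eq:angle}
\escpr{N,T}^2+(H^2+\kappa)\,\mnh^2\leq 0,
\end{equation}
where $N$ is the unit normal and $N_h$ its horizontal part. Thus a minimal surface of this kind in $\mm(-1)$ is stable exactly when its tangent planes make an angle at most $\pi/4$ with $T$. For $\Sg_{\la,\sigma}$ we obtain the sharp range $0\leq\theta'\leq 2(1-\la^2)$, twice the one in \cite{hr3}, with $\theta$ merely $C^1$. As in \cite{bscv,dgnp,hrr,rosales,gr1}, the problem is reduced to one characteristic curve at a time. The gain comes from writing the index form so that its potential has constant sign on each curve, and this sign alone decides stability.

In Section~\ref{sec:class} we find all the solutions of \eqref{eq:angle} in $\mm(-1)$ with $H^2<1$. They are described by three monotonicity conditions, two of them on the ideal endpoints of the characteristic curves (Theorem~\ref{th:param}). Most of them contain no vertical line, and there are stable annuli whenever $0<H^2<1$.

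In Section~\ref{sec:singular} we turn to the surfaces $\cla$. If the singular curve $\Ga$ has curvature $\pm k$ and $\kappa\leq 0$, we prove in Theorem~\ref{th:cla} that $\cla$ is stable if and only if
\[
k^2+4(\la^2+\kappa)\leq 0.
\]
Here the variations may move the singular curves, and embeddedness is not assumed. The resulting classification of complete stable $C^2$ surfaces in $\mm(-1)$ is Corollary~\ref{cor:list}.

Finally, in Section~\ref{sec:min} we study global minimality in $\mm(-1)$. Every complete, connected, stable minimal surface with empty singular set turns out to be properly embedded and area-minimizing. On the other hand, $\mathcal{C}_0(\Ga)$ is area-minimizing only for $k\leq 2/\sqrt3$, although it is stable for $k\leq 2$. Our calibrations follow the scheme used for $\mm(0)$ in \cite{rr,bscv}. A related sharp condition, for graphical strips in a slab of $\mm(0)$, is due to Young \cite{young}.

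The paper has six sections. The next one fixes the notation and collects the results that we quote.

\section{Preliminaries}

Our conventions are those of \cite[Sect.~2]{hr3}.

\subsection{Space forms}
A \emph{space form} is a complete Sasakian sub-Riemannian $3$-manifold $M$ of constant Webster curvature $\kappa$. We write $\eta$ for the contact form, $T$ for the Reeb field and $J$ for the positive rotation of angle $\pi/2$ in the horizontal planes. The horizontal metric extends to a Riemannian metric $\escpr{\cdot,\cdot}$ for which $T$ is a unit normal to these planes. The connection $D$, the exponential map, volume and completeness refer to this metric.

The model $\mm(-1)$ is $\mathbb{D}\times\rr$, where $\mathbb{D}$ is the unit disk. In coordinates $(z,t)$, with $z=x+iy$,
\[
\eta=dt+\frac{x\,dy-y\,dx}{1-|z|^2},\qquad T=\ptl_t .
\]
The horizontal metric is the lift of $|dz|^2/(1-|z|^2)^2$, which has curvature $-4$.

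\subsection{Geodesics and Jacobi fields}
A \emph{CC-geodesic of curvature} $\la$ is a horizontal curve of unit speed with $D_{\dot\ga}\dot\ga=-2\la J(\dot\ga)$. In $\mm(-1)$ and $\mm(0)$ it is a horizontal lift of a curve of geodesic curvature $-2\la$, and so it is injective and proper. We set $\tau:=4(\la^2+\kappa)$. Primes on functions of $(\eps,s)$ denote derivatives in $s$.

\begin{lemma}[{\cite[Lem.~2.1]{hr3}}]\label{lem:jacobi}
Let $F(\eps,s)=\ga_\eps(s)$ be a family of CC-geodesics of curvature $\la$ whose initial points and velocities are $C^1$ in $\eps$. Then $v:=\escpr{\ptl_\eps F,T}$ satisfies $v'''+\tau v'=0$, and
\[
\ptl_\eps F=w\,\dot\ga_\eps+(v'/2)\,J(\dot\ga_\eps)+v\,T,\qquad (w+\la v)'=0 .
\]
\end{lemma}

In particular, the following quantities do not depend on $s$:
\begin{equation}\label{eq:m}
m:=v''+\tau v,\qquad \Delta:=2vv''-(v')^2+\tau v^2 .
\end{equation}

\subsection{Stationary and stable surfaces}
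Surfaces are immersed, oriented and without boundary. Let $N$ be the unit normal of a $C^1$ surface $\Sg$. The \emph{singular set} is $\Sg_0:=\{N_h=0\}$ and the \emph{area} is $A:=\int_\Sg\mnh\,da$. Off $\Sg_0$ we put
\[
\nu_h:=N_h/\mnh,\qquad Z:=J(\nu_h),\qquad u:=\escpr{N,T}/\mnh .
\]
The integral curves of $Z$ are the \emph{characteristic curves}.

A \emph{variation} is a family of immersions $\varphi_r:\Sg\to M$, equal to the given one for $r=0$ and outside a fixed compact set, such that $r\mapsto\varphi_r$ is a $C^1$ curve in the space of $C^1$ maps. Its velocity at $r=0$ is denoted by $W$. The signed volume $V(r)$ swept out by the variation satisfies $V'(0)=\int_\Sg\escpr{W,N}\,da$. We call $\Sg$ \emph{stationary with mean curvature} $H$ if $\A:=A+2HV$ satisfies $\A'(0)=0$ for all variations. These are the volume-preserving area-stationary surfaces of \cite{hr3}. A $C^1$ surface with $\Sg_0=\emptyset$ has this property if and only if its characteristic curves are CC-geodesics of curvature $H$, see \cite{gr2} and \cite[Prop.~3.1]{hr3}.

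Since $\A''(0)$ may fail to exist when $\Sg_0$ is moved, we use
\[
\delta^2\A:=\liminf_{r\to0}\,2r^{-2}\big(\A(r)-\A(0)\big).
\]
A stationary surface is \emph{stable} if $\delta^2\A\geq0$ for all volume-preserving variations, and \emph{strongly stable} if this holds for all variations. It is \emph{strictly stable} if, in addition, $\delta^2\A>0$ unless $W$ is tangent to $\Sg$. Whenever we prove instability we do it with a variation for which $\A''(0)$ exists.

We will use the volume correction of Barbosa and do Carmo \cite{bdc}. Let $W,W_1$ be compactly supported $C^1$ fields along $\Sg$ with $\int\escpr{W,N}\,da=0\neq\int\escpr{W_1,N}\,da$. The implicit function theorem gives a smooth function $y(r)$, with $y(0)=y'(0)=0$, such that
\begin{equation}\label{eq:bdc}
\varphi_r:=\exp\big(rW+y(r)W_1\big)
\end{equation}
preserves volume.

\section{Stable surfaces with empty singular set}\label{sec:criterion}

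In this section $\Sg$ is a stationary $C^1$ surface with $\Sg_0=\emptyset$ and mean curvature $H$ in a space form $M$, and $\tau=4(H^2+\kappa)$.

\subsection{The second variation for $C^1$ surfaces}
In $\mm(0)$ the next lemma is due to Cheng, Hwang and Yang \cite{chy}.

\begin{lemma}\label{lem:c1}
The fields $Z$ and $\nu_h$ are $C^1$ maps from $\Sg$ to $TM$.
\end{lemma}

\begin{proof}
Near $p_0\in\Sg$ write $\Sg=\{\Phi=0\}$, with $\Phi\in C^1$ and $d\Phi\neq0$. Let $\ga_{p,\phi}$ be the CC-geodesic of curvature $H$ that leaves $p\in\Sg$ with angle $\phi$ in a smooth horizontal frame. The angle $\phi(p)$ of $Z_p$ is continuous. For a small fixed $s>0$ and $p$ near $p_0$, it solves the $C^1$ equation $\Phi(\ga_{p,\phi}(s))=0$. Now $\ptl_\phi\ga_{p,\phi}(s)=sJ(\dot\ga_{p,\phi}(s))+O(s^2)$. At $(p_0,\phi(p_0))$ the normal component of this vector is $-s\mnh+O(s^2)\neq0$. By the implicit function theorem $\phi(p)$ is $C^1$.
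\end{proof}

Hence Lemma~\ref{lem:jacobi} applies to the characteristic curves $\ga_\eps$ issuing from a $C^1$ arc transversal to $Z$. This provides local coordinates $(\eps,s)$ on $\Sg$. Since $\Sg_0=\emptyset$ we can orient the arc so that $v>0$, and then
\begin{equation}\label{eq:coord}
N=\frac{-vJ(\dot\ga_\eps)+(v'/2)\,T}{\sqrt{v^2+(v'/2)^2}},\qquad u=\frac{v'}{2v},\qquad \mnh\,da=v\,d\eps\,ds .
\end{equation}
Note that $\Delta/v^2=4Z(u)+4u^2+\tau$ and $m/v=2Z(u)+4u^2+\tau$ are globally defined continuous functions. For $f$ compactly supported, with $f$ and $Z(f)$ continuous, we define
\begin{equation}\label{eq:Q}
\Q(f):=\int_\Sg\Big\{Z(f)^2-\frac{\Delta}{v^2}f^2\Big\}\mnh\,da
=\int_\Sg\Big\{\big(Z(f)+2uf\big)^2-\frac{m}{v}f^2\Big\}\mnh\,da .
\end{equation}
The two integrals agree because in coordinates their integrands differ by $(v'f^2)'\,d\eps\,ds$. In terms of $\om:=vf$, the second integrand is
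\begin{equation}\label{eq:omega}
\frac1v\Big((\om')^2-\frac mv\,\om^2\Big)\,d\eps\,ds .
\end{equation}

\begin{proposition}\label{prop:2nd}
Every variation satisfies $\delta^2\A=\Q(f)$, where $f:=\escpr{W,N}/\mnh$.
\end{proposition}

\begin{proof}
For smooth surfaces and variations this is known. It follows from \cite[Eqs.~(3.5), (3.12)]{hr3} with $\psi=\mnh$, together with the identity $\mathcal{L}(\mnh)=\Delta/v^2$ for the Jacobi operator $\mathcal L$, found in the proofs of \cite[Thms.~4.1, 5.8]{hr3}.

In general, write $\varphi_r=\exp(W_r)$, so that $W_r/r\to W$ in $C^1$. In local coordinates $\A(r)$ is the integral of a function of the $1$-jets of $\varphi_0$ and $W_r$, and this function is smooth because $N_h\neq0$. We expand it to second order in $W_r$. The linear term has zero integral by stationarity. Thus $\delta^2\A=\mathcal{B}(W,W)$, where $\mathcal B$ is the integral of a symmetric bilinear form on $1$-jets whose coefficients depend continuously on the $1$-jet of $\varphi_0$.

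By polarization and a partition of unity, it suffices to prove $\mathcal{B}(W,W)=\Q(f)$ when $W$ is supported in a small coordinate rectangle. Approximate the curve $\eps\mapsto\dot\ga_\eps(0)$ in $C^1$ by smooth curves of unit horizontal vectors. The associated families $F_n$ of CC-geodesics of curvature $H$ are smooth stationary surfaces. Moreover, $\ptl_s^jF_n\to\ptl_s^jF$ in $C^1$ for all $j$, since the geodesic flow is smooth. Hence $v_n\to v$ uniformly together with all its $s$-derivatives. Approximate also $W$ in $C^1$ by smooth fields along $F_n$. As $\om=\escpr{W,-vJ(\dot\ga_\eps)+(v'/2)T}$, formula \eqref{eq:omega} shows that the equality passes to the limit.
\end{proof}

\subsection{The stability criterion}
We first solve the problem along one complete characteristic curve.

\begin{lemma}\label{lem:ode}
Let $v:\rr\to(0,\infty)$ satisfy $v''+\tau v=m$, with $m$ constant.
\begin{itemize}
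\item[(i)] We have $m\leq0$ if and only if $(v')^2+\tau v^2\leq0$ on $\rr$.
\item[(ii)] If $m>0$, there is $\om\in C_0^\infty(\rr)$ with $\int_\rr\big((\om')^2/v-m\,\om^2/v^2\big)\,ds<0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\tau>0$, then $v$ is periodic with mean value $m/\tau$, and both conditions in (i) fail. If $\tau=0$, then $v$ is a positive polynomial with $v''=m$, and both conditions say that $v$ is constant. If $\tau=-4\mu^2$ with $\mu>0$, then
\begin{equation}\label{eq:abc}
v=a\,e^{2\mu s}+b\,e^{-2\mu s}+c,\qquad a,b\geq0,\qquad m=\tau c .
\end{equation}
We have $2\mu v+v'=2\mu(2ae^{2\mu s}+c)$ and $2\mu v-v'=2\mu(2be^{-2\mu s}+c)$. So $|v'|\leq2\mu v$ on $\rr$ if and only if $c\geq0$. This proves (i).

Suppose $m>0$. Either $v$ is periodic, or $\tau\leq0$ and $v''\geq m$. In both cases $\inf v>0$. Take $\om(s)=\chi(s/L)$, with $\chi\in C_0^\infty(\rr)$ equal to $1$ on $[-1,1]$. Then $\int(\om')^2/v=O(1/L)$, whereas $\int m\,\om^2/v^2\geq\int_{-1}^1m/v^2>0$ for $L\geq1$.
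\end{proof}

\begin{theorem}\label{th:main}
Let $\Sg$ be a complete stationary $C^1$ surface, with mean curvature $H$ and empty singular set, immersed in a space form $M$ of Webster curvature $\kappa$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $\Sg$ is stable,
\item[(ii)] $\Sg$ is strongly stable,
\item[(iii)] $\escpr{N,T}^2+(H^2+\kappa)\mnh^2\leq0$ on $\Sg$.
\end{itemize}
In $\mm(-1)$ and $\mm(0)$ they imply that $\Sg$ is strictly stable.
\end{theorem}

\begin{proof}
By completeness the characteristic curves are defined on $\rr$, and $v>0$ along them. Indeed, $v'=2uv$ wherever $v\neq0$, so $v$ cannot reach zero. By \eqref{eq:coord} and Lemma~\ref{lem:ode} (i), statement (iii) means that $m\leq0$ on every characteristic curve.

If this holds, the second expression in \eqref{eq:Q} gives $\Q(f)\geq0$, which is (ii). Equality forces $vf$ to be constant on each characteristic curve. In $\mm(-1)$ and $\mm(0)$ these curves leave the support of $f$, so that $f=0$. Clearly (ii) implies (i).

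Suppose now that $m>0$ on some characteristic curve $\ga_0$. Assume first that $\ga_0$ is not closed in $\Sg$. Take $\om$ from Lemma~\ref{lem:ode} (ii) and put $f_0(s):=\om(s)/v(0,s)$. The coordinates $(\eps,s)$ are injective near $\{0\}\times\operatorname{supp}\om$. The integral $\int(v(f_0')^2-\Delta f_0^2/v)\,ds$ is negative for $\eps=0$, and hence for small $\eps$. Therefore $f:=\chi(\eps)f_0(s)$ satisfies $\Q(f)<0$ for every smooth $\chi\not\equiv0$ supported near $0$.

If $\tau\leq0$, then $\ga_0$ is never closed, because $v''\geq m>0$ implies that $u$ has exactly one zero on it. If $\tau>0$, then $m>0$ on all characteristic curves. So only the case where $\tau>0$ and all these curves are closed remains. The return map of $\ga_0$ on a transversal arc is increasing, since $\Sg$ is oriented. It is the identity near $\ga_0$: otherwise the map or its inverse would have a strictly monotone infinite orbit, which cannot lie on a closed characteristic curve. Thus $\eps$ is a well defined $C^1$ function near $\ga_0$, with $Z(\eps)=0$. Evaluating \eqref{eq:m} at a minimum of $v$ gives $\Delta>0$. Hence $f:=\chi(\eps)$ satisfies $\Q(f)<0$ for every $\chi$ as above.

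In both cases we can choose $\chi\not\equiv0$ so that the linear condition $\int_\Sg f\mnh\,da=0$ holds. The field $W:=f\nu_h$ is $C^1$ by Lemma~\ref{lem:c1}. The variation \eqref{eq:bdc} preserves volume and has $\A''(0)=\Q(f)<0$. So (i) fails.
\end{proof}

For $H^2+\kappa>0$ the theorem excludes stable surfaces, and for $H^2+\kappa=0$ it forces them to be vertical. This extends the results of \cite{rosales} to the class $C^1$. For $H^2+\kappa<0$ it gives the sharp form of \cite[Thm.~4.1 (v)]{hr3}.

\begin{corollary}\label{cor:sharp}
Let $\la^2<1$, and let $\Sg_{\la,\sigma}\subset\mm(-1)$ have a nondecreasing angle function $\theta\in C^1(\rr)$. If $\theta'\leq2(1-\la^2)$ everywhere, then $\Sg_{\la,\sigma}$ is strictly stable. Otherwise it is not even stable.
\end{corollary}

\begin{proof}
By \cite[Thm.~4.1]{hr3} and its proof, the surface is complete and stationary, it has no singular points, and $v=1$, $v''=2\theta'$ at $s=0$. Hence $m=2\theta'-4(1-\la^2)$.
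\end{proof}

\section{Description of the stable surfaces with empty singular set in $\mm(-1)$}\label{sec:class}

Fix $\la=\sin\delta$ with $|\delta|<\pi/2$, and let $\mu:=\cos\delta$, so that $\tau=-4\mu^2$. We begin by introducing coordinates on the set of CC-geodesics of curvature $\la$. For $\alpha\in\rr$ define real functions on $\mm(-1)$ by
\[
P_\alpha+iQ_\alpha:=\frac{e^{i\alpha}+z}{e^{i\alpha}-z},\qquad B_\alpha:=\tfrac12\log P_\alpha,\qquad G_\alpha:=t-\frac\alpha2-\arg(1-ze^{-i\alpha}),
\]
with the principal argument. So $P_\alpha$ is the Poisson kernel and $B_\alpha$ is a Busemann function. Let $E_\alpha$ be the unit horizontal field whose projection points to $e^{i\alpha}$. Direct differentiation gives
\begin{equation}\label{eq:BG}
\nabla B_\alpha=E_\alpha,\quad \nabla G_\alpha=T+J(E_\alpha),\quad \ptl_\alpha B_\alpha=Q_\alpha/2,\quad \ptl_\alpha G_\alpha=-P_\alpha/2 .
\end{equation}

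A CC-geodesic $\ga$ of curvature $\la$ projects onto an arc from $e^{i\beta}$ to $e^{i\alpha}$, where $\alpha<\beta<\alpha+2\pi$. Put $K:=\cot\frac{\beta-\alpha}2$. In the half-plane coordinate $P_\alpha+iQ_\alpha$ the arc is the ray from $iK$ with direction $e^{i\delta}$. This, and the same remark for the reversed curve, show that along $\ga$
\begin{equation}\label{eq:along}
\begin{aligned}
E_\alpha&=\mu\dot\ga-\la J(\dot\ga),& Q_\alpha&=K+(\la/\mu)P_\alpha,\\
E_\beta&=-\mu\dot\ga-\la J(\dot\ga),\qquad& Q_\beta&=-K-(\la/\mu)P_\beta .
\end{aligned}
\end{equation}
So $B_\alpha$, $B_\beta$, $G_\alpha$ have derivatives $\mu$, $-\mu$, $\la$ along $\ga$. Also $2(G_\alpha-G_\beta)=\int_\alpha^\beta P_\phi\,d\phi$ is the angle from $E_\alpha$ to $E_\beta$, which equals $\pi+2\delta$. Hence there are a unique origin of arc-length and a unique $h\in\rr$ such that, at $\ga(s)$,
\begin{equation}\label{eq:geo}
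B_\alpha-B_\beta=2\mu s,\qquad G_\alpha=h+\la s,\qquad G_\beta=h+\la s-\tfrac\pi2-\delta .
\end{equation}
We denote this geodesic by $\ga_\xi$, where
\[
\xi=(\alpha,\beta,h)\in\G:=\{(\alpha,\beta,h)\in\rr^3\,;\,\alpha<\beta<\alpha+2\pi\}.
\]
The only ambiguity is that $\xi+(2\pi,2\pi,-\pi)$ gives the same geodesic. Thus $(\xi,s)\mapsto\dot\ga_\xi(s)$ is a smooth covering map from $\G\times\rr$ onto the bundle of unit horizontal vectors.

\begin{lemma}\label{lem:v}
Let $\xi(\eps)$ be a $C^1$ curve in $\G$, and $F_\xi(\eps,s):=\ga_{\xi(\eps)}(s)$. Then
\[
v=\frac{\dot\alpha P_\alpha+\dot\beta P_\beta}{4\mu^2}+c,\qquad\text{where}\quad c:=\dot h+\frac{\la}{4\mu}\,(\dot\alpha+\dot\beta)\cot\frac{\beta-\alpha}2 .
\]
\end{lemma}

\begin{proof}
We differentiate \eqref{eq:geo} in $\eps$, using \eqref{eq:BG}, \eqref{eq:along} and Lemma~\ref{lem:jacobi}. The first equation and the sum of the other two give
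\[
4\mu w=-K(\dot\alpha+\dot\beta)-\frac\la\mu(\dot\alpha P_\alpha+\dot\beta P_\beta),\qquad
v+\la w=\dot h+\frac14(\dot\alpha P_\alpha+\dot\beta P_\beta).
\]
It remains to eliminate $w$.
\end{proof}

We say that a $C^1$ curve $\xi:\rr\to\G$ is \emph{monotone} if $\dot\alpha$, $\dot\beta$ and $c$ are non-negative and never vanish simultaneously. It is \emph{inextendible} if it has no limit in $\G$ as $\eps\to+\infty$, nor as $\eps\to-\infty$. For monotone $\xi$ we have $v>0$. So $F_\xi$ is an immersion of $\rr^2$, and it defines a stationary surface $\Sg_\xi$ with mean curvature $\la$ and no singular points.

\begin{theorem}\label{th:param}
Let $\Sg$ be a connected stationary $C^1$ surface in $\mm(-1)$, with empty singular set and mean curvature $\la\in(-1,1)$. Then $\Sg$ is complete and stable if and only if its universal cover is $\Sg_\xi$ for some inextendible monotone curve $\xi$.
\end{theorem}

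\begin{proof}
Along $\ga_\xi$ the functions $P_\alpha$ and $P_\beta$ are positive multiples of $e^{2\mu s}$ and $e^{-2\mu s}$. So Lemma~\ref{lem:v} is the decomposition \eqref{eq:abc}. It follows that $\xi$ is monotone if and only if $v>0$ and \eqref{eq:angle} holds.

Let $\Sg$ be complete and stable. By Lemma~\ref{lem:c1}, the field $Z$ lifts to a $C^1$ map $(\xi,s)$ from the universal cover $\widetilde\Sg$ to $\G\times\rr$, with $Z(\xi)=0$ and $Z(s)=1$. The characteristic curves are complete, so they identify $\widetilde\Sg$ with $\{s=0\}\times\rr$. The $C^1$ curve $\{s=0\}$ is then a line, which we parameterize so that $v>0$. Thus $\widetilde\Sg=\Sg_\xi$, and $\xi$ is monotone by Theorem~\ref{th:main}. Completeness and \eqref{eq:angle} are unaffected by coverings. Hence it only remains to see that, for monotone $\xi$, the surface $\Sg_\xi$ is complete if and only if $\xi$ is inextendible.

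Suppose that $\xi$ converges in $\G$, say as $\eps\to+\infty$. Then $K$ is bounded and $\dot\alpha,\dot\beta$ are integrable near $+\infty$. As $h$ converges and $c\geq0$, also $c$ and $|\dot h|$ are integrable. So the divergent path $s=0$, $\eps\geq0$ has finite length.

Conversely, take a divergent path of finite length in $\Sg_\xi$. Its image lies in a compact subset of $\mm(-1)$. There $P_\alpha^{\pm1}$, $P_\beta^{\pm1}$ and $Q_\alpha$ are bounded, uniformly in $\alpha$ and $\beta$. By \eqref{eq:along} and \eqref{eq:geo}, both $K$ and $s$ are bounded along the path. So $\eps$ diverges, say to $+\infty$. The length is at least $\int|\eta|=\int v\,|d\eps|$, whence $\dot\alpha+\dot\beta+c$ is integrable near $+\infty$. Since $K$ is bounded, $\xi$ converges to a point of $\G$.
\end{proof}

\begin{example}[Stable annuli]
Let $0<\la<1$ and $\xi(\eps)=(\eps,\eps+d,-\eps/2)$, with $0<d<2\pi$. Then $F_\xi$ is $2\pi$-periodic in $\eps$, and it covers a complete annulus of revolution. Here $2c=\tan\delta\cot(d/2)-1$. The annulus has no singular points and is strictly stable whenever $d\leq2\delta$.
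\end{example}

\section{Stability of surfaces with non-empty singular set}\label{sec:singular}

In this section $M=\mm(\kappa)$ with $\kappa\in\{-1,0\}$. Let $\Sg$ be a complete, connected, stationary $C^2$ surface with $\Sg_0\neq\emptyset$. By \cite[Sect.~4]{hr2}, which relies on the local analysis of \cite{chmy}, there are two possibilities; see also \cite[Sect.~5]{hr3}. If $\Sg_0$ has an isolated point $p$, then $\Sg$ is the Pansu sphere $\mathcal S_\la(p)$ or the plane $\mathcal P_\la(p)$ swept out by the CC-geodesics of curvature $\la$ issuing from $p$. Otherwise $\Sg=\cla$. In this case the singular curves are complete CC-geodesics, one of them being $\Ga$, and the characteristic curves meet them orthogonally from both sides.

\subsection{Coordinates on $\cla$}
Orient $\Ga$ so that its curvature is $-k\leq0$, and $\Sg=\cla$ so that $N=T$ on $\Ga$. Let $\la$ be the mean curvature. Let $s\mapsto F(\eps,s)$ be the unit speed $C^1$ curve which passes through $\Ga(\eps)$ at $s=0$ with velocity $-J(\dot\Ga(\eps))$, and which is made of characteristic curves joined across $\Sg_0$. Put $v:=\escpr{\ptl_\eps F,T}$. The pieces of these curves are CC-geodesics of curvature $\la\sgn v$, and Lemma~\ref{lem:jacobi} gives
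\begin{equation}\label{eq:Fe}
\ptl_\eps F=-\la|v|\,\ptl_sF+(v'/2)\,J(\ptl_sF)+v\,T .
\end{equation}
The singular set is $\{v=0\}$. On it $v'$ is continuous, and $v''=2\escpr{D_{\ptl_\eps}\ptl_sF,J(\ptl_sF)}$ from either side. Hence $v$ solves $v'''+\tau v'=0$ on all of $\rr$, with $v(0)=0$, $v'(0)=2$ and $v''(0)=4k$; compare \cite[Sect.~5.2]{hr3}. So $v$ depends only on $s$, and
\begin{equation}\label{eq:first}
v''+\tau v=4k,\qquad (v')^2=4+8kv-\tau v^2 .
\end{equation}
The smooth pieces of $\Sg$ do match in a $C^2$ way. Their second fundamental forms agree along $\Sg_0$, because there $N=\pm T$ and the rulings have horizontal acceleration.

Solving \eqref{eq:first} we find three cases.
\begin{itemize}
\item[(a)] $4k^2+\tau\leq0$. Then $v'>0$ on $\rr$.
\item[(b)] $\tau\leq0<4k^2+\tau$. Then $v$ vanishes only at $0$ and at some $s_1<0$. It is negative between these points and tends to $+\infty$ at both ends.
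\item[(c)] $\tau>0$. Then $v$ is periodic.
\end{itemize}
Let $I:=\rr$ in cases (a) and (b). In case (c) let $I$ be the open interval between the two zeros of $v$ adjacent to $0$. We denote by $s_j$ the zeros of $v$ in $I$.

As a map into the abstract surface $\Sg$, the restriction of $F$ to $\rr\times I$ is injective. Indeed, each singular curve is injective, and consecutive ones are disjoint because $\escpr{N,T}=v'/2$ takes opposite values on them. The coordinates of a regular point are recovered by following its characteristic curve up to the singular set. In cases (a) and (b) the map is also onto.

\subsection{Variations moving the singular curves}
Fix small closed intervals $I_j$ centered at $s_j$, on which $v'\neq0$. Fix a smooth function $\zeta(s)$ equal to $1$ on them and vanishing near the zeros of $v'$. For $\om$ Lipschitz with compact support in $I$ we define $\E(\om):=\int_Ie(\om)\,ds$, where
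\[
e(\om):=\frac1{|v|}\Big((\om')^2-\frac{4k}v\,\om^2\Big)-\Big(\zeta\,\frac{v''\om^2}{|v|\,v'}\Big)' .
\]
From \eqref{eq:first} we get
\begin{equation}\label{eq:strip}
e(\om)=\frac{(v')^2}{|v|}\Big[\Big(\frac{\om}{v'}\Big)'\Big]^2\quad\text{on }I_j-\{s_j\},
\end{equation}
so $\E(\om)$ is well defined in $(-\infty,+\infty]$. We use the same letters for the associated bilinear forms. To a variation we attach the $C^1$ function $\om(\eps,s)$ given by $\om\,d\eps\,ds=\escpr{W,N}\,da$. We also fix a $C^2$ field $W_0$ along $F(\rr\times I)$, with $\escpr{W_0,N}>0$ and $W_0=\sgn(v')\,T$ on the strips $\rr\times I_j$.

Variations like those in (ii) below were used in \cite{hrr,hr4} to prove instability. To prove stability we need the lower bound (i).

\begin{proposition}\label{prop:sing}
Consider variations supported in $F(\rr\times I)$.
\begin{itemize}
\item[(i)] All of them satisfy $\delta^2\A\geq\int_\rr\E(\om(\eps,\cdot))\,d\eps$.
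\item[(ii)] Suppose that the variation is \eqref{eq:bdc}, with $W=gW_0$ and $W_1=g_1W_0$, and that $g'=g_1=0$ near $\Sg_0$. Then
\[
\A''(0)=\int_\rr\E(\om(\eps,\cdot))\,d\eps+\sum_j\int_\rr\big(\ptl_\eps\om(\eps,s_j)\big)^2\,d\eps .
\]
\end{itemize}
\end{proposition}

\begin{proof}
The map $(p,y)\mapsto\exp_p(yW_0)$ is a $C^2$ local diffeomorphism near $y=0$. So for small $r$, after a reparameterization, $\varphi_r=\exp(g_rW_0)$. Here $g_r/r\to g$ in $C^1$, and $g\escpr{W_0,N}=\escpr{W,N}$. The value of $\A$ at the graph $\exp(gW_0)$ has the form $\int\mathcal F(\eps,s,g,dg)\,d\eps\,ds$. Off the strips, $\mathcal F$ is smooth in $(g,dg)$ near $(0,0)$. On a strip the graph is obtained by vertical translations, and \eqref{eq:Fe} gives
\begin{equation}\label{eq:F}
\mathcal F=\sqrt{\big(v'g'/2\big)^2+\big(v+\sgn(v')(\ptl_\eps g+\la|v|g')\big)^2}+\la|v'|\,g .
\end{equation}
This is convex in $(g,dg)$.

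Where $v\neq0$, let $\mathcal R$ be $\mathcal F$ minus its first order Taylor polynomial at $(g,dg)=(0,0)$, and let $\mathfrak b$ be its second differential there. By stationarity, $\A(r)-\A(0)=\int\mathcal R(g_r)$. We have $2r^{-2}\mathcal R(g_r)\to\mathfrak b(g)$ almost everywhere, and uniformly away from $\Sg_0$. On the strips $\mathcal R\geq0$. Fatou's lemma yields $\delta^2\A\geq\int\mathfrak b(g)$.

On the strips $\om=|v'|g/2$, and \eqref{eq:F} gives $\mathfrak b(g)=(v'g')^2/(4|v|)$. This equals $e(\om)$ by \eqref{eq:strip}. So $\int(\mathfrak b(g)-e(\om))$ does not change if we multiply $g$ by a cut-off function which is $1$ off the strips and $0$ near $\Sg_0$. After this change the integral vanishes, by Proposition~\ref{prop:2nd} and \eqref{eq:omega} applied to the regular set, with $|v|$ in place of $v$. This proves (i).

In case (ii), near $s_j$ we have $\mathfrak b(g)=0$ and $\mathcal R=|v+ra|-|v|-ra\sgn v$, where $a=\pm\ptl_\eps\om(\eps,s_j)$. As $|v'(s_j)|=2$, the integral of this expression in $s$ is a smooth function of $ra$, equal to $(ra)^2/2+O(|ra|^3)$. Elsewhere we can differentiate twice under the integral sign.
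\end{proof}

\subsection{The stability threshold}
We determine the sign of $\E$ by means of an explicit Jacobi function, in the spirit of Fischer-Colbrie and Schoen \cite{fcs} and of \cite[Thm.~3.5]{hr3}.

\begin{lemma}\label{lem:E}
If $k^2+\tau\leq0$, then $\E(\om)>0$ for all $\om\in C^1_0(I)$, $\om\not\equiv0$. If $k^2+\tau>0$, then $\E(\om)<0$ for some $\om\in C_0^1(I)$ such that $\om/v'$ is constant near each $s_j$.
\end{lemma}

\begin{proof}
Where $v\neq0$, the Euler--Lagrange equation of $\E$ is $v\om''-v'\om'+4k\om=0$. By \eqref{eq:first}, both $v'$ and $1+kv$ are solutions, and
\begin{equation}\label{eq:wr}
v'\,(1+kv)'-v''\,(1+kv)=(4k^2+\tau)\,v .
\end{equation}
In cases (a) and (c) let $\psi:=v'$. In case (b) let
\[
\psi:=1+kv\ \text{ on }[s_1,0],\qquad \psi:=|v'|-1-kv\ \text{ elsewhere}.
\]
This function is continuous since $|v'(s_j)|=2$. By \eqref{eq:wr}, the quotient $(v'\psi'-v''\psi)/|v|$ takes the same constant value on both sides of $s_j$, namely $-(4k^2+\tau)$ in case (b) and $0$ otherwise. So $\psi\in C^1$ and $(\psi/v')'=O(|s-s_j|)$. By \eqref{eq:strip}, on $I_j$ the integrand $e(\psi,\phi)$ is a constant multiple of $(\phi/v')'$. A partition of unity now gives
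\begin{equation}\label{eq:weak}
\E(\psi,\phi)=0\quad\text{for every Lipschitz $\phi$ with compact support in }I.
\end{equation}

Next we look for the zeros of $\psi$. There are none in case (a). In case (c) there is one on each side of $0$ in $I$, by Rolle's theorem. In case (b) we use two consequences of \eqref{eq:first}:
\[
4(1+kv)^2=(v')^2+(4k^2+\tau)v^2,\qquad (v')^2-(1+kv)^2=3+6kv-(k^2+\tau)v^2 .
\]
The first one shows that $\psi>0$ on $[s_1,0]$. On each of the two remaining half-lines $v$ ranges over $(0,\infty)$. By the second identity, $\psi$ is positive there if $k^2+\tau\leq0$, and has a zero otherwise. To sum up, $\psi>0$ on $I$ when $k^2+\tau\leq0$. When $k^2+\tau>0$ it has zeros $s_-<0<s_+$ in $I$, at which $v\neq0$.

If $\psi>0$, write $\om=\psi\phi$. We have the pointwise identity $e(\psi\phi)=e(\psi,\psi\phi^2)+\psi^2(\phi')^2/|v|$. By \eqref{eq:weak} we get $\E(\om)=\int\psi^2(\phi')^2/|v|\,ds>0$.

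In the other case let $\bar\psi$ be equal to $\psi$ on $[s_-,s_+]$ and to zero elsewhere. Then $\E(\bar\psi)=\E(\psi,\bar\psi)=0$. Take $\phi$ smooth, supported near $s_+$, with $\phi(s_+)=1$. Integration by parts gives $\E(\bar\psi,\phi)=\psi'(s_+)/|v(s_+)|$, which is not zero by uniqueness for the Euler--Lagrange equation. Hence $\om:=\bar\psi+y\phi$ has $\E(\om)<0$ for some small $y$. This persists after rounding the corners at $s_\pm$.

Finally, near $s_j$ the function $g:=\om/v'$ satisfies $g'=O(|s-s_j|)$. Replace it with $g(s_j)+(g-g(s_j))\chi(n(s-s_j))$, where $\chi$ is smooth, vanishes on $[-1,1]$ and equals $1$ off $[-2,2]$. By \eqref{eq:strip} this changes $\E$ by $O(n^{-2})$.
\end{proof}

\begin{theorem}\label{th:cla}
Let $\Ga$ be a CC-geodesic of curvature $\pm k$ in $\mm(\kappa)$, with $\kappa\in\{-1,0\}$. If $k^2+4(\la^2+\kappa)\leq0$, then $\cla$ is strictly stable. Otherwise it is not stable.
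\end{theorem}

\begin{proof}
If $k^2+\tau\leq0$, then $F(\rr\times I)$ is the whole surface, and we apply Proposition~\ref{prop:sing} (i) and Lemma~\ref{lem:E}. Otherwise, let $\om_1$ be the function with $\E(\om_1)<0$ given by the lemma. Put $\om:=\chi(\eps/L)\,\om_1(s)$, where $0\not\equiv\chi\in C_0^\infty(\rr)$ and $\int\chi=0$. The corresponding field $W=gW_0$ has $\int\escpr{W,N}\,da=0$, and $g'=0$ near $\Sg_0$. By Proposition~\ref{prop:sing} (ii) there is a volume-preserving variation with
\[
\A''(0)=L\,\E(\om_1)\int_\rr\chi^2+\frac1L\sum_j\om_1(s_j)^2\int_\rr\dot\chi^2 .
\]
This is negative for large $L$.
\end{proof}

Theorems~\ref{th:main}, \ref{th:param} and \ref{th:cla}, together with the description of stationary surfaces recalled above, give the following.

\begin{corollary}\label{cor:list}
Up to orientation and coverings, a complete, connected, stable $C^2$ surface immersed in $\mm(-1)$ is one of these:
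\begin{itemize}
\item[(i)] a Pansu sphere $\mathcal S_\la(p)$, $\la>1$, or a plane $\mathcal P_\la(p)$, $0\leq\la\leq1$,
\item[(ii)] a vertical horocylinder,
\item[(iii)] a surface $\Sg_\xi$, with $\la^2<1$ and $\xi$ monotone and inextendible,
\item[(iv)] a surface $\cla$ with $k^2\leq4(1-\la^2)$.
\end{itemize}
All the surfaces in \emph{(ii)--(iv)} are strictly stable.
\end{corollary}

The surfaces in (i) are known to be stable under admissible variations, see \cite[Sect.~5]{hr2} and \cite[Thm.~5.5]{hr3}.

\section{Area-minimizing surfaces}\label{sec:min}

The perimeter $\operatorname{Per}(\Omega,O)$ of a measurable set $\Omega\subset\mm(-1)$ in an open set $O$ is the supremum of $\int_\Omega\divv U$ over the horizontal fields $U\in C_0^1(O)$ with $|U|\leq1$. Lipschitz fields give the same supremum, by mollification. A connected, properly embedded $C^1$ surface $\Sg$ bounds a domain $\Omega$ with outer normal $N$, and $\operatorname{Per}(\Omega,O)=A(\Sg\cap O)$. We call $\Sg$ \emph{area-minimizing} if $\operatorname{Per}(\Omega,O)\leq\operatorname{Per}(\Omega',O)$ whenever $\Omega\triangle\Omega'\Subset O\Subset\mm(-1)$.

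\begin{lemma}\label{lem:cal}
Suppose that there are locally Lipschitz horizontal fields $U_n$ on $\mm(-1)$ with $|U_n|\leq1$, $\divv U_n=0$ almost everywhere, and $\escpr{U_n,N}\to\mnh$ almost everywhere on $\Sg$. Then $\Sg$ is area-minimizing.
\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(O)$ with $0\leq\chi\leq1$ and $\chi=1$ near the closure of $\Omega\triangle\Omega'$. Then
\[
\operatorname{Per}(\Omega',O)\geq\int_{\Omega'}\divv(\chi U_n)=\int_\Omega\divv(\chi U_n)=\int_\Sg\chi\,\escpr{U_n,N}\,da .
\]
Let $n\to\infty$, and then let $\chi$ increase to $1$.
\end{proof}

\begin{theorem}\label{th:min}
A complete, connected, stable $C^1$ surface immersed in $\mm(-1)$, with $H=0$ and empty singular set, is properly embedded, diffeomorphic to $\rr^2$, and area-minimizing.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:param} the surface is covered by some $\Sg_\xi$. As $\la=0$ we have $c=\dot h$. So $\alpha$, $\beta$, $h$ are nondecreasing, and their sum is strictly increasing.

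Suppose that the geodesics with parameters $\eps_1<\eps_2$ share a point $p$. By \eqref{eq:geo},
\[
0\leq h(\eps_2)-h(\eps_1)=G_{\alpha(\eps_2)}(p)-G_{\alpha(\eps_1)}(p)=G_{\beta(\eps_2)}(p)-G_{\beta(\eps_1)}(p).
\]
Since $\ptl_\alpha G_\alpha<0$, this forces $\xi(\eps_1)=\xi(\eps_2)$, a contradiction. So $F_\xi$ is injective and the covering is trivial.

Suppose that $F_\xi(\eps_n,s_n)$ stays in a compact set, with $(\eps_n,s_n)$ divergent. As in the proof of Theorem~\ref{th:param}, the sequences $s_n$ and $K(\eps_n)$ are bounded, so we may assume $\eps_n\to\pm\infty$. Also $h+\alpha/2=t-\arg(1-ze^{-i\alpha})$ is bounded along the sequence. By monotonicity $\xi$ then has a limit in $\G$, which is impossible. So $F_\xi$ is proper.

Now we extend the characteristic curves to a foliation of $\mm(-1)$. As $\alpha$ and $h$ are nondecreasing, there is a nondecreasing $1$-Lipschitz function $a:\rr\to\rr$ with $\alpha=a\circ(\alpha+h)$. For $p\in\mm(-1)$ consider the function
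\[
y\longmapsto G_{a(y)}(p)+a(y)-y .
\]
Its derivative is $-a'P_{a(y)}/2-(1-a')$ almost everywhere. This is bounded above by a negative constant, locally uniformly in $p$. So the function has a unique zero $y(p)$, and $\widehat\alpha(p):=a(y(p))$ is locally Lipschitz. Define $U_p:=-J(E_{\widehat\alpha(p)})_p$. On $\ga_{\xi(\eps)}$ we have $y=\alpha(\eps)+h(\eps)$ by \eqref{eq:geo}. Hence $U=-J(Z)=\nu_h$ on $\Sg_\xi$.

By \eqref{eq:BG}, $G_\alpha$ is constant on the integral curves of $E_\alpha$. Therefore $\widehat\alpha$ is constant on the integral curve of $E_{\widehat\alpha(p)}$ through $p$. At a point $p$ where $\widehat\alpha$ is differentiable,
\[
-\divv U=\divv J(E_\alpha)+\escpr{\ptl_\alpha J(E_\alpha),\nabla\widehat\alpha},\qquad \alpha=\widehat\alpha(p).
\]
The first term vanishes because $J(E_\alpha)$ is the horizontal lift of a rotated gradient on $\mathbb D$. The second one vanishes because $\ptl_\alpha J(E_\alpha)$ is proportional to $E_\alpha$. We conclude by Lemma~\ref{lem:cal}.
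\end{proof}

\begin{theorem}\label{th:minsing}
In $\mm(-1)$ the planes $\mathcal P_0(p)$ are area-minimizing. If $\Ga$ has curvature $\pm k$, with $k\geq0$, then $\mathcal C_0(\Ga)$ is area-minimizing if and only if $k\leq2/\sqrt3$.
\end{theorem}

\begin{proof}
Let $\varsigma_n(y):=\max\{-1,\min\{1,ny\}\}$, for $n\geq2$. If $k\leq1$, then $\Ga$ projects onto a geodesic, an equidistant curve or a horocycle, whose normal geodesics foliate $\mathbb D$. So $\mathcal C_0(\Ga)$ is an entire graph over $\mathbb D$, and $s$ is the signed distance to that curve. The fields $U_n:=-\varsigma_n(s)J(\nabla s)$ satisfy the hypotheses of Lemma~\ref{lem:cal}. The same fields work for $\mathcal P_0(p)$, with $s$ the distance to the projection of $p$.

Let $k>1$. Then $\Ga$ projects onto a circle of radius $R$, with $\coth2R=k$, and we can take its center at the origin. In polar coordinates $z=e^{i\phi}\tanh\rho$ the metric of $\mathbb D$ is $d\rho^2+S^2d\phi^2$, with $S:=\sinh\rho\cosh\rho$, and $\eta=dt+\sinh^2\!\rho\,d\phi$. Put
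\[
C:=-1/\sinh^2R,\qquad \vartheta:=\phi-Ct,\qquad q(\rho):=1+C\sinh^2\rho .
\]
Up to a rotation, $\mathcal C_0(\Ga)$ is the helicoid $|z|\sin\vartheta=0$. The condition $k\leq2/\sqrt3$ is equivalent to $|C|\leq2$. The fields $e_1:=\ptl_\rho$ and $e_2:=S^{-1}(\ptl_\phi-\sinh^2\!\rho\,\ptl_t)$ form a horizontal orthonormal frame, with
\[
e_2(\vartheta)=q/S,\qquad \divv(f_1e_1+f_2e_2)=S^{-1}\ptl_\rho(Sf_1)+e_2(f_2).
\]
For a suitable orientation of the helicoid, $\nu_h=\sgn(q)\cos\vartheta\,e_2$.

Suppose $|C|\leq2$. We define
\[
U_n:=\frac{\ell_n}{S}\,\sin\vartheta\,e_1+\varsigma_n(q)\cos\vartheta\,e_2,\qquad \ell_n(\rho):=\int_0^\rho q\,\varsigma_n(q).
\]
Then $\divv U_n=0$. Since $|q|\leq\cosh2\rho=dS/d\rho$, we have $0\leq\ell_n\leq S$, and so $|U_n|\leq1$. Near the axis, $U_n$ is the smooth field $\sin\vartheta\,e_1+\cos\vartheta\,e_2$ plus the term $(\ell_n/S-1)\sin\vartheta\,e_1$. This term is Lipschitz, because $\ell_n/S-1$ is a smooth function of $\rho$ of order $\rho^2$. Hence Lemma~\ref{lem:cal} applies.

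Suppose $|C|>2$, and let $\ell(\rho):=\int_0^\rho|q|$. A curve in the plane with polar coordinates $(\rho,\vartheta)$ generates a surface invariant under screw motions. On it $\eta\wedge d\rho=q\,dt\wedge d\rho$ and $\eta\wedge S\,d\phi=S\,dt\wedge d\vartheta$. So its area per unit height is the length of the curve for $d\ell^2+S^2d\vartheta^2$. As $\rho\to\infty$ we have $S/\ell\to a:=2/|C|<1$. The curve
\[
\ell=L/\cos\big(a(\vartheta-\pi/2)\big),\qquad 0\leq\vartheta\leq\pi,
\]
therefore has length $(2\tan(a\pi/2)+o(1))L$ as $L\to\infty$. The segment through the origin with the same ends has length $2L/\cos(a\pi/2)$. Fix $L$ so large that the segment is longer than the curve, by an amount $d>0$. From the domain $\{|z|\sin\vartheta>0\}$ remove the points with $0<t<t_0$ that lie over the region between the curve and the segment. The perimeter changes by $-d\,t_0$ plus the area of two caps, which does not depend on $t_0$. The change is negative for large $t_0$.
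\end{proof}

An area-minimizing surface is complete and stable, with $H=0$. So, by Corollary~\ref{cor:list}, the two previous theorems account for all the connected area-minimizing $C^2$ surfaces in $\mm(-1)$.

\begin{example}[Helicoids]
For $C\in\rr$ consider the minimal helicoid $x\sin(Ct)=y\cos(Ct)$ in $\mm(-1)$. Its strong stability was known for $0\leq C\leq1$ \cite{hr3}. For $C\geq0$ we can apply Corollary~\ref{cor:sharp} and Theorem~\ref{th:min}. For $C<0$ it is a surface $\mathcal C_0(\Ga)$, and $k\leq2$ means $|C|\leq6+4\sqrt3$. Therefore the helicoid is
\[
\text{stable}\iff-6-4\sqrt3\leq C\leq2,\qquad\text{area-minimizing}\iff|C|\leq2 .
\]
\end{example}

\begin{example}[The Bernstein problem]
For $C\geq0$, the entire minimal graph $y=Cxt$ is the surface $\Sg_{0,\sigma}$ with $\theta(\eps)=\arctan(C\eps)$. It is area-minimizing if $C\leq2$, and unstable if $C>2$. In particular, the strongly stable graph $y=xt$ found in \cite{hr3} minimizes area.
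\end{example}

\end{document}
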